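\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\crefformat{equation}{#2(#1)#3}

\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\crefname{claim}{Claim}{Claims}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

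\title{Edge-statistics and finite geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a family of sets of size at most $r$ on a large ground set, how likely is a random $k$-element set to contain exactly one member of the family? For $r=o(k)$ the answer is $1/e+o(1)$, as in the edge-statistics theorem, and the Poisson distribution is extremal.

We show that finite geometry takes over when $r$ is linear in $k$. We prove an upper bound valid for all $r<k$, and show that for $r\sim(1-p)k$ it is asymptotically attained if and only if $1/p$ is a prime power $q\ge3$. In that case the answer is $\prod_{j\ge2}(1-q^{-j})$. We also obtain sharp asymptotics when $r$ is close to $k$, and we lower the bound of $3/4$ in the hypercube statistics problem of Alon, Axenovich, and Goldwasser to $0.63$ in high dimension.
\end{abstract}

\maketitle

\section{Introduction}

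Let $\ind_s(k,\ell)$ be the limit, as $n\to\infty$, of the largest possible proportion of $k$-vertex subsets that span exactly $\ell$ edges in an $s$-uniform hypergraph on $n$ vertices. Alon, Hefetz, Krivelevich, and Tyomkyn~\cite{AHKT} conjectured that $\ind_2(k,\ell)\le1/e+o(1)$ for all $0<\ell<\binom k2$. This \emph{edge-statistics conjecture} is now a theorem, by the work of Kwan, Sudakov, and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever, and Truji\'c~\cite{MMNT}. Jain, Kwan, Mubayi, and Tran~\cite{JKMT} proved it for every fixed uniformity $s$, and Grebennikov and Kwan~\cite{GK} identified the values of $\ell$ for which it is tight in graphs.

The constant $1/e$ comes from the Poisson distribution, and one would like to know how far its reign extends. Grebennikov and Kwan~\cite[Section 8.1]{GK} proposed the study of edge-statistics for set systems of unbounded uniformity. They sample each vertex independently with small probability. In that model the bound $1/e$ holds however large the sets are, by an inequality of Fox, Kwan, and Sauermann~\cite[Theorem 1.8]{FKS}. Here we consider set systems in the original model, in which exactly $k$ vertices are sampled, and we find that the behaviour is quite different.

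A \emph{set system of rank at most $r$} is a family of non-empty sets, each of size at most $r$. Let $N_{\le r}(n,k,\ell)$ be the maximum, over all such systems $\cA$ on $n$ vertices, of the number of $k$-vertex sets containing exactly $\ell$ members of $\cA$. By averaging, the limit
\[
\ind_{\le r}(k,\ell)=\lim_{n\to\infty}\frac{N_{\le r}(n,k,\ell)}{\binom nk}
\]
exists. We study the basic case $\ell=1$, where families of singletons already achieve $(1-1/k)^{k-1}>1/e$. For $r$-uniform systems, Fox and Sauermann~\cite{FS} obtained the upper bound
\begin{equation}\label{eq:FS}
\frac{k}{k-r}\cdot\frac1e.
\end{equation}
This is asymptotically sharp for $r=o(k)$, but it deteriorates for linear $r$ and is vacuous for $r\ge0.64k$. To describe the linear range, for $p\in(0,1)$ we define
\[
\iota(p)=\lim_{\eps\downarrow0}\,\limsup_{k\to\infty}\,\ind_{\le\lfloor(1-p+\eps)k\rfloor}(k,1),\qquad
\Phi(p)=\max_{0\le m\le1}\,\frac{m}{1-p}\prod_{j=1}^\infty(1-mp^j).
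\]
We will see that $\Phi(p)=\prod_{j\ge2}(1-p^j)$ for $p\le2/5$. Our main result is the following.

\begin{theorem}\label{main}
For every $p\in(0,1)$ we have $\iota(p)\le\Phi(p)$, with equality if and only if $1/p$ is a prime power other than $2$. In particular, for every real number $q\ge5/2$,
\[
\iota(1/q)\le\prod_{j=2}^\infty(1-q^{-j}),
\]
and equality holds precisely when there is a field with $q$ elements.
\end{theorem}

For example, $\iota(1/3)=0.840\ldots$, $\iota(1/4)=0.918\ldots$ and $\iota(1/5)=0.950\ldots$, while the same formula fails at $1/6$. The extremal systems consist of the minimal linear dependencies among vectors over $\FF_q$. For $q=2$ this construction gives $\iota(1/2)\ge0.577$. So the bound $1/e$ breaks down as soon as the rank exceeds $(1/2+\eps)k$, and independent sampling is then no longer a good model for a random $k$-set.

\subsection{An inequality for every rank}

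The upper bound in \cref{main} is the limiting form of a finite inequality. For $1\le s<k$ and $1\le j\le k-1$, put
\[
\pi_s(j)=\binom{k-1-j}{s-1}\Big/\binom{k-1}{s-1}.
\]

\begin{theorem}\label{finite}
For all integers $1\le r<k$,
\[
\ind_{\le r}(k,1)\le\Phi(k,r):=\max_{0\le m\le1}\,\frac{km}{r}\prod_{j=1}^{k-1}\big(1-m\pi_r(j)\big).
\]
\end{theorem}

Since $\sum_j\pi_r(j)=k/r-1$, the inequality $1-x\le e^{-x}$ shows that $\Phi(k,r)$ is always smaller than \cref{eq:FS}. For $r=1$, \cref{finite} is an equality. For $r=2$, the expression at $m=(k-1)/N$ is the value attained by a disjoint union of $N$ equal cliques. Thus \cref{finite} gives the exact formula of Liu, Mubayi, and Reiher~\cite[Theorem 1.13]{LMR} for $\ind_2(k,1)$, except that it does not force $N$ to be an integer. It is also sharp at the opposite end of the range.

\begin{theorem}\label{near-k}
Suppose that $k\to\infty$, that $k-r=o(k)$, and that $(k-r)/\log k\to\infty$. Then
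\[
\ind_{\le r}(k,1)=1-(1+o(1))\left(1-r/k\right)^2.
\]
\end{theorem}

\subsection{Hypergraphs and hypercubes}

Other problems in this area reduce to counting sets with a unique witness. We record two consequences. The first concerns an arbitrary number of edges.

\begin{corollary}\label{hypergraphs}
Let $s,\ell\ge1$ and $1\le r<k$. In an $s$-uniform hypergraph on $n\to\infty$ vertices, the proportion of $k$-sets that span exactly $\ell$ edges and at most $r$ non-isolated vertices is at most $\Phi(k,r)+o(1)$. In particular, $\ind_s(k,\ell)\le\Phi(k,s\ell)$ whenever $s\ell<k$.
\end{corollary}

Alon, Axenovich, and Goldwasser~\cite{AAG} introduced an analogue of edge-statistics in the hypercube (see~\cite{CXZ} for a version with affine subspaces). Let $\lambda(d,1)$ be the limit, as $n\to\infty$, of the largest possible proportion of $d$-dimensional subcubes of $\{0,1\}^n$ that contain exactly one point of a set $A\subseteq\{0,1\}^n$. They proved that $\lambda(d,1)\le3/4$ for $d\ge6$, and suggested that $\lambda(d,1)\to1/e$.

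\begin{corollary}\label{hypercube}
We have $\limsup_{d\to\infty}\lambda(d,1)\le\Phi(1/2)<0.63$.
\end{corollary}

Our results fall short of the conjectured limit $1/e$ for hypercubes. They also do not determine $\ind_r(k,1)$ for \emph{uniform} hypergraphs with $r$ linear in $k$. These questions are discussed in \cref{sec:concluding}.

\subsection{Proof ideas}

For \cref{finite}, we condition $k-1$ random vertices on spanning no edge, and reveal them one at a time. If a random $k$-set often spans exactly one edge, then many vertices complete an edge with the conditioned set. By symmetry, a predictable share of these vertices already complete an edge with each initial segment. They are therefore forbidden at the next step, which costs entropy and makes the conditioning event unlikely. This way of charging for forbidden choices in a random order goes back to the satisfiability coding lemma of Paturi, Pudl\'ak, and Zane~\cite{PPZ} and to Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

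We keep track of every loss in this argument. Near equality, three things must happen: each revealed vertex is almost uniform among the permitted ones, the forbidden sets have almost deterministic sizes, and a forbidden vertex almost always completes only one edge. The last property turns a small random sample of vertices into a matroid, and the first two determine the sizes of its flats. The Veblen--Young theorem then produces a finite field.

The matching construction uses random vectors over $\FF_q$. Related linear-algebraic constructions were used by Ellis, Ivan, and Leader~\cite{EIL} for Tur\'an problems and by Alon, Axenovich, and Goldwasser~\cite{AAG} for hypercube statistics.

\subsection*{Organisation of the paper}
\cref{sec:prelim} contains the construction and some elementary facts about $\Phi$. We prove \cref{finite} in \cref{sec:entropy}, and \cref{main} in \cref{sec:equality}. The remaining statements are deduced in \cref{sec:deductions}, and \cref{sec:concluding} lists open problems.

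\subsection*{Notation}
Logarithms are natural, and $[n]=\{1,\dots,n\}$. For distributions $P,Q$ on a finite set, $D(P\|Q)=\sum_xP(x)\log(P(x)/Q(x))$ is their relative entropy. We use its non-negativity, the chain rule, and Pinsker's inequality $\mathrm{d_{TV}}(P,Q)\le\sqrt{D(P\|Q)/2}$. Matroid terminology follows~\cite{Oxley}.

\section{Random vectors and the function $\Phi$}\label{sec:prelim}

\begin{proposition}\label{construction}
For every prime power $q$ and all $1\le r<k$,
\[
\ind_{\le r}(k,1)\ge\prod_{j=2}^\infty(1-q^{-j})-2\,\PP[\Bin(k,1/q)<k-r].
\]
\end{proposition}

\begin{proof}
Assign to each of $n$ vertices an independent uniformly random vector in $\FF_q^{k-1}$. Let $\cA$ consist of the minimal linearly dependent sets of vertices that have size at most $r$.

Fix a $k$-set $X$. Its vectors are the columns of a uniformly random $(k-1)\times k$ matrix, which has rank $k-1$ with probability $\prod_{j=2}^k(1-q^{-j})$. On this event the kernel is spanned by one vector, and the support of that vector is the only minimal dependent subset of $X$. The law of the matrix is invariant under right multiplication by $\mathrm{GL}_k(\FF_q)$, so the kernel is a uniformly random one-dimensional subspace. Hence the support has size greater than $r$ with conditional probability $\PP[\Bin(k,1/q)<k-r]/(1-q^{-k})$. Averaging over $X$ shows that some assignment achieves the stated proportion.
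\end{proof}

Note that $\pi_s(j)$ is the probability that a uniformly random $(s-1)$-subset of $[k-1]$ is contained in $[k-1-j]$. In particular, it is non-increasing in $s$. It vanishes for $j>k-s$, and for $j\le k-s$ we have
\begin{equation}\label{eq:pi}
\pi_s(j)=\prod_{i=0}^{j-1}\frac{k-s-i}{k-1-i}\le\pi_s(1)^j.
\end{equation}
Summing binomial coefficients gives
\begin{equation}\label{eq:pi-sum}
\sum_{j=1}^{k-1}\pi_s(j)=\binom{k-1}{s}\Big/\binom{k-1}{s-1}=\frac ks-1.
\end{equation}

\begin{lemma}\label{maximiser}
Let $m$ attain the maximum defining $\Phi(k,r)$, and put
\[
\psi_j=\frac{m\pi_r(j)}{1-m\pi_r(j)},\qquad\Psi=\sum_{j=1}^{k-1}\psi_j.
\]
Then $\Psi\le1$, with equality if $m<1$. Moreover, $m\ge r/k$.
\end{lemma}

\begin{proof}
The maximum is positive, so $m>0$ and $m\pi_r(j)<1$ for all $j$. The logarithmic derivative of the function being maximised equals $(1-\Psi)/m$, which gives the first assertion. If $m<r/k$, then \cref{eq:pi-sum} gives $\Psi\le m(k/r-1)/(1-m)<1$, contradicting the first assertion.
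\end{proof}

\begin{lemma}\label{limit}
The function $\Phi(p)$ is continuous on $(0,1)$, and the following hold.
\begin{enumerate}
\item If $k\to\infty$ and $r/k\to1-p$, then $\Phi(k,r)\to\Phi(p)$. Every limit point of maximisers for $\Phi(k,r)$ is a maximiser for $\Phi(p)$.
\item If $p\le2/5$, then $\Phi(p)=\prod_{j\ge2}(1-p^j)$.
\item Every maximiser for $\Phi(1/2)$ lies strictly between $1/2$ and $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product defining $\Phi(p)$ converges locally uniformly in $(m,p)\in[0,1]\times(0,1)$, which gives continuity. If $r/k\to1-p$, then \cref{eq:pi} shows that $\pi_r(j)\to p^j$ for each $j$, with a geometric upper bound. So the functions being maximised converge uniformly on $[0,1]$, proving (1).

The logarithmic derivative of the limit function is $(1-S_p(m))/m$, where
\[
S_p(m)=\sum_{j\ge1}\frac{mp^j}{1-mp^j}
\]
is increasing in both $m$ and $p$. Since $S_{2/5}(1)<0.97$, the maximum is at $m=1$ when $p\le2/5$, proving (2). Finally, (3) follows from $S_{1/2}(1/2)<0.61$ and $S_{1/2}(1)>1$.
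\end{proof}

\section{The entropy inequality}\label{sec:entropy}

Throughout this section, $1\le r<k$ and $\cA$ is a set system of rank at most $r$ on a finite set $V$. Let $\mu$ be the uniform distribution on $V$. It is convenient to sample with replacement.

\begin{definition}
An \emph{edge} of a sequence $(x_1,\dots,x_t)\in V^t$ is a set $I\subseteq[t]$ such that the entries $x_i$ with $i\in I$ are distinct and form a member of $\cA$. A sequence is \emph{free} if it has no edge. For a free sequence $b$, let
\[
c(b)=\mu\big(\{v\in V:(b,v)\text{ is not free}\}\big).
\]
If $c(b)<1$, let $\mu_b$ be the uniform distribution on $\{v\in V:(b,v)\text{ is free}\}$.
\end{definition}

Let $\sigma$ be the probability that a sequence of $k$ independent samples from $\mu$ has exactly one edge. We assume that $\sigma>0$, so that free sequences of length $k-1$ exist. Let $y=(y_1,\dots,y_{k-1})$ be a uniformly random free sequence, and let $v\sim\mu$ be independent of $y$. Note that the law of $y$ is invariant under permuting its entries. Write
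\[
y^{(j)}=(y_1,\dots,y_{k-1-j})
\]
for the sequence obtained by deleting the last $j$ entries. For $1\le j\le k-1$, define
\begin{align*}
\beta_j&=\EE\Big[D\big(\text{law of $y_{k-j}$ given $y^{(j)}$}\,\big\|\,\mu_{y^{(j)}}\big)\Big],\\
\gamma_j&=\PP\big[(y^{(j)},v)\text{ is not free, and }(y,v)\text{ has at least two edges}\big].
\end{align*}
Thus $\beta_j$ measures how far the next entry is from being uniform among the permitted vertices, and $\gamma_j$ measures how often a forbidden vertex creates several edges.

\begin{proposition}\label{deficit}
Let $m$ attain the maximum defining $\Phi(k,r)$. Then
\[
\log\frac{\Phi(k,r)}{\sigma}\ge\Delta:=\sum_{j=1}^{k-1}\left(\beta_j+\gamma_j+\frac12\,\EE\Big[\big(c(y^{(j)})-m\pi_r(j)\big)^2\Big]\right).
\]
\end{proposition}

\begin{proof}
Let $u$ be the probability that $k-1$ independent samples from $\mu$ form a free sequence. For $1\le s\le r$, let $m_s$ be the probability that $(y,v)$ has exactly one edge and that this edge has size $s$. Clearly $\sum_sm_s\le1$.

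Suppose that a sequence of $k$ independent samples has exactly one edge, of size $s$. By symmetry, this edge contains the last index with probability $s/k$. It does so precisely when the first $k-1$ entries form a free sequence. Therefore
\begin{equation}\label{eq:sigma}
\sigma=u\sum_{s=1}^r\frac ks\,m_s.
\end{equation}
Next, condition on $(y,v)$ having exactly one edge, of size $s$. This edge consists of the last index and a uniformly random $(s-1)$-subset of $[k-1]$. So $(y^{(j)},v)$ fails to be free with conditional probability $\pi_s(j)$, and hence
\begin{equation}\label{eq:hazard}
\EE[c(y^{(j)})]=\gamma_j+\sum_{s=1}^rm_s\pi_s(j).
\end{equation}

The relative entropy of the law of $y$ with respect to $\mu^{k-1}$ is $-\log u$. Given $y^{(j)}$, the entry $y_{k-j}$ lies in the support of $\mu_{y^{(j)}}$, where $\mu=(1-c(y^{(j)}))\,\mu_{y^{(j)}}$. So the chain rule gives
\begin{equation}\label{eq:chain}
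\log u=\sum_{j=1}^{k-1}\Big(\EE\big[\log(1-c(y^{(j)}))\big]-\beta_j\Big).
\end{equation}

Let $\psi_j$ and $\Psi$ be as in \cref{maximiser}, and put $T_s=\sum_j\psi_j\pi_s(j)$. The second derivative of $\log(1-x)$ is at most $-1$ on $[0,1)$. Expanding around $m\pi_r(j)$, we obtain, for all $x\in[0,1)$,
\[
\log(1-x)\le\log(1-m\pi_r(j))-(1+\psi_j)(x-m\pi_r(j))-\tfrac12(x-m\pi_r(j))^2.
\]
We substitute this into \cref{eq:chain}, and use \cref{eq:hazard}, \cref{eq:pi-sum}, and the identity $(1+\psi_j)m\pi_r(j)=\psi_j$. This yields
\[
\log u\le\sum_{j=1}^{k-1}\log(1-m\pi_r(j))+\Psi-\sum_{s=1}^rm_s\Big(\frac ks-1+T_s\Big)-\Delta.
\]
On the other hand, the inequality $\log x\le x-1$ gives
\[
\log\sum_{s=1}^r\frac ks\,m_s\le\log\frac{km}r+\sum_{s=1}^r\frac r{sm}\,m_s-1.
\]
Adding these two estimates and recalling \cref{eq:sigma}, we find that
\begin{equation}\label{eq:combined}
\log\frac\sigma{\Phi(k,r)}+\Delta\le-(1-\Psi)+\sum_{s=1}^rm_s\Big(\frac r{sm}-\frac ks+1-T_s\Big).
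\end{equation}

It remains to show that the right-hand side is non-positive. Since $m\pi_r(j)\psi_j=\psi_j-m\pi_r(j)$, equation \cref{eq:pi-sum} gives $1-T_r=k/r-\Psi/m$. Also, $T_s\ge T_r$ for $s\le r$. Hence
\[
\frac r{sm}-\frac ks+1-T_s\le\frac{1-\Psi}m-\Big(\frac1s-\frac1r\Big)\Big(k-\frac rm\Big)\le\frac{1-\Psi}m,
\]
where the last step uses $m\ge r/k$. As $\Psi\le1$ and $\sum_sm_s\le1$, the right-hand side of \cref{eq:combined} is at most $(1-\Psi)(1/m-1)$. This is zero by \cref{maximiser}.
\end{proof}

\begin{proof}[\textbf{Proof of \cref{finite}}]
By \cref{deficit}, every set system of rank at most $r$ has $\sigma\le\Phi(k,r)$. As $|V|\to\infty$ with $k$ fixed, $k$ independent samples are distinct with probability $1-o(1)$. So $\sigma$ differs by $o(1)$ from the proportion of $k$-sets containing exactly one member of $\cA$.
\end{proof}

\section{Equality forces a projective space}\label{sec:equality}

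We need two classical facts. The first characterises matroids by uniqueness of circuits; we include its short proof.

\begin{lemma}\label{matroid}
Let $\mathcal I$ be a non-empty family of subsets of a finite set that is closed under taking subsets. Call the minimal sets outside $\mathcal I$ circuits. Suppose that $I\cup\{l\}$ contains at most one circuit, for every $I\in\mathcal I$ and every element $l$. Then $\mathcal I$ is the family of independent sets of a matroid.
\end{lemma}

\begin{proof}
Otherwise, some set $S$ has two maximal independent subsets $I,J$ with $|I|<|J|$. Choose them with $|I\setminus J|$ minimal. As $I$ is maximal, there exists $l\in I\setminus J$. The set $J\cup\{l\}$ contains a unique circuit, and this circuit has an element $l'\notin I$. Then $(J\cup\{l\})\setminus\{l'\}$ is independent. Extending it to a maximal independent subset of $S$ contradicts the choice of $I$ and $J$.
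\end{proof}

The second is the coordinatisation theorem of Veblen and Young~\cite{VY}, combined with Wedderburn's theorem that finite division rings are fields (see~\cite[Section 6.1]{Oxley}).

\begin{theorem}\label{VY}
Consider a finite set of points, and a family of subsets called lines, such that:
\begin{itemize}
\item any two points lie on exactly one line, and every line has at least three points;
\item a line that meets two sides of a triangle in distinct points also meets the third side;
\item there exist two disjoint lines.
\end{itemize}
Then these are the points and lines of a projective space over a finite field $\FF_q$. In particular, every line has $q+1$ points, and the total number of points is $(q^t-1)/(q-1)$ for some integer $t$.
\end{theorem}

\begin{proof}[\textbf{Proof of \cref{main}}]
By \cref{finite} and \cref{limit}(1), we have $\iota(p)\le\Phi(p-\eps)$ for every small $\eps>0$. So $\iota(p)\le\Phi(p)$ by continuity. If $q=1/p\ge3$ is a prime power, then \cref{construction} and the law of large numbers give $\iota(p)\ge\prod_{j\ge2}(1-q^{-j})$. This equals $\Phi(p)$ by \cref{limit}(2).

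Now suppose that $\iota(p)=\Phi(p)$, and put $q=1/p$. We must show that $q$ is a prime power other than $2$. There is a sequence of set systems, with parameters $k\to\infty$ and $r/k\to1-p$, for which $\sigma\to\Phi(p)$. We use the notation of \cref{sec:entropy}, and all asymptotics refer to this sequence. Passing to a subsequence, we may assume that the maximisers for $\Phi(k,r)$ converge to a maximiser $m>0$ for $\Phi(p)$. Since $\Phi(k,r)/\sigma\to1$, \cref{deficit} shows that for each fixed $j\ge1$,
\begin{equation}\label{eq:rigid}
\beta_j\to0,\qquad\gamma_j\to0,\qquad c(y^{(j)})\to mp^j\ \text{ in probability}.
\end{equation}

Let $b=y^{(4)}$, and let $z_1,z_2,\dots$ be samples from $\mu$, independent of each other and of $b$. For a finite set $I$ of indices, write $(b,z_I)$ for the sequence obtained by appending the entries $z_l$ with $l\in I$ to $b$, in some specified order. Call $I$ \emph{independent} if $|I|\le4$ and $(b,z_I)$ is free. This notion does not depend on the order, and it is closed under taking subsets. The empty set is independent, because $b$ is free.

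Our first claim lets us transfer \cref{eq:rigid} from the conditioned vertices to the independent samples.

\begin{claim}\label{transfer}
Let $|I|=i\le4$, and let $g$ be a $[0,1]$-valued function on sequences of length $k-5+i$ that vanishes on all sequences which are not free. Then, uniformly in $g$,
\[
\EE[g(b,z_I)]\le\EE[g(y^{(4-i)})]+o(1).
\]
\end{claim}

\begin{claimproof}
Extend $b$ by $i$ entries as follows: whenever the current sequence $w$ is free and $c(w)<1$, sample the next entry from $\mu_w$, and otherwise sample it from $\mu$. Call the result $b'$. We have $\mu(v)\le\mu_w(v)$ whenever $(w,v)$ is free. So every free sequence is at least as likely to be the value of $b'$ as the value of $(b,z_I)$, and hence $\EE[g(b,z_I)]\le\EE[g(b')]$.

By the chain rule, the relative entropy of the law of $y^{(4-i)}$ with respect to that of $b'$ is at most $\beta_1+\dots+\beta_4=o(1)$. The claim now follows from Pinsker's inequality.
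\end{claimproof}

Fix $\eps>0$ sufficiently small in terms of $p$ and $m$, and then fix $N$ sufficiently large in terms of $\eps$. For an independent set $I\subseteq[N]$ with $|I|\le3$, define
\[
\cl(I)=I\cup\{l\in[N]\setminus I:I\cup\{l\}\text{ is not independent}\}.
\]

\begin{claim}\label{sample}
If $k$ is sufficiently large, then with positive probability both of the following hold.
\begin{enumerate}
\item[(a)] Every independent $I\subseteq[N]$ with $|I|\le3$ satisfies $\big||\cl(I)|-mp^{4-|I|}N\big|\le\eps N$.
\item[(b)] Let $I\subseteq[N]$ be independent with $|I|=4$, and let $l\in[N]\setminus I$. If $l\in\cl(I')$ for some three-element set $I'\subseteq I$, then $(b,z_I,z_l)$ has exactly one edge.
\end{enumerate}
\end{claim}

\begin{claimproof}
Fix $I$ with $|I|\le3$. By \cref{eq:rigid} and \cref{transfer}, the probability that $I$ is independent and $|c(b,z_I)-mp^{4-|I|}|>\eps/3$ is $o(1)$. Now condition on an outcome of $(b,z_I)$ that is free. The indices $l\notin I$ then belong to $\cl(I)$ independently, each with probability $c(b,z_I)$. By Hoeffding's inequality and a union bound over $I$, property (a) fails with probability at most $2N^3\exp(-2(\eps/3)^2(N-3))+o(1)$. This is less than $1/2$.

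For (b), fix $I'$, $I$ and $l$, and order $I$ so that the elements of $I'$ come first. For a free sequence $w$ of length $k-1$, let $w^-$ be obtained by deleting its last entry. Let $g(w)$ be the probability, over $v\sim\mu$, that $(w^-,v)$ is not free and $(w,v)$ has at least two edges. Put $g(w)=0$ if $w$ is not free. The probability that (b) fails for $I',I,l$ is $\EE[g(b,z_I)]$. By \cref{transfer}, this is at most $\gamma_1+o(1)=o(1)$. There are at most $N^5$ choices for $I',I,l$, so (b) holds with probability $1-o(1)$.
\end{claimproof}

From now on, fix an outcome that satisfies (a) and (b).

\begin{claim}
The independent subsets of $[N]$ form a matroid of rank $4$.
\end{claim}

\begin{claimproof}
Since $mp+\eps<1$, property (a) shows that every independent set of size at most $3$ can be enlarged. So every independent set lies in an independent set of size $4$. By \cref{matroid}, it suffices to show that $I\cup\{l\}$ contains only one circuit when $I$ is independent, $|I|=4$ and $l\notin I$.

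If all four-element subsets of $I\cup\{l\}$ are independent, then its only circuit is $I\cup\{l\}$ itself. Otherwise, (b) applies, and $(b,z_I,z_l)$ has exactly one edge. Let $C\subseteq I\cup\{l\}$ be the set of indices of the samples that are used by this edge. For $J\subseteq I\cup\{l\}$, the sequence $(b,z_J)$ is free if and only if $C\not\subseteq J$. Thus $|C|\le4$, and $C$ is the only circuit.
\end{claimproof}

The flats of rank $i\le3$ in this matroid are the sets $\cl(I)$ with $I$ independent of size $i$. By (a), each of them has $(mp^{4-i}+O(\eps))N$ elements. Refer to the parallel classes of non-loops as \emph{points}, and to the flats of ranks $2$ and $3$ as \emph{lines} and \emph{planes}. There are $(mp^4+O(\eps))N$ loops, so each point consists of $(m(p^3-p^4)+O(\eps))N$ elements. The non-loops of any flat are partitioned into points. Therefore the numbers of points on a line, on a plane, and in the whole matroid are, respectively,
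\begin{equation}\label{eq:counts}
\frac{p^2-p^4}{p^3-p^4}=q+1,\qquad\frac{p-p^4}{p^3-p^4}=q^2+q+1,\qquad\frac{1-mp^4}{m(p^3-p^4)}=\frac{q^4/m-1}{q-1},
\end{equation}
each up to an error of $O_{p,m}(\eps)$. These numbers of points are integers, and $\eps$ was chosen small in terms of $p$ and $m$. So $q$ is an integer, necessarily at least $2$, and the first two counts are exact.

Consider a point $x$ in a plane. The lines of that plane through $x$ divide its other $q^2+q$ points into sets of size $q$, so there are $q+1$ such lines. If $L$ is a line of the plane avoiding $x$, then the lines joining $x$ to the $q+1$ points of $L$ account for all of them. It follows that any two coplanar lines meet. A line meeting two sides of a triangle in distinct points lies in the plane of the triangle, and therefore meets the third side. Finally, splitting a basis into two pairs produces two disjoint lines. So \cref{VY} applies, and $q$ is a prime power.

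It remains to exclude $q=2$. In that case \cref{VY} says that the total number of points is $2^t-1$ for some integer $t$. By \cref{eq:counts}, we then have $2^t=16/m+O_m(\eps)$. But \cref{limit}(3) gives $16<16/m<32$, which is a contradiction for small $\eps$.
\end{proof}

\section{Further deductions}\label{sec:deductions}

\begin{proof}[\textbf{Proof of \cref{near-k}}]
Put $p=1-r/k=o(1)$. By \cref{eq:pi}, for every $m\in[0,1]$ we have
\[
\sum_j\frac{m\pi_r(j)}{1-m\pi_r(j)}\le\frac{\pi_r(1)}{(1-\pi_r(1))^2}=o(1).
\]
So \cref{maximiser} shows that the maximum defining $\Phi(k,r)$ is attained at $m=1$. Since $\frac kr(1-\pi_r(1))=\frac{k(r-1)}{r(k-1)}\le1$, \cref{finite} gives
\[
\ind_{\le r}(k,1)\le1-\pi_r(2)=1-\frac{(k-r)(k-r-1)}{(k-1)(k-2)}=1-(1+o(1))p^2.
\]

For the lower bound, fix a small $\eta>0$. By the prime number theorem, for large $k$ there is a prime $q$ with $(1-2\eta)/p\le q\le(1-\eta)/p$. Then $k-r\le(1-\eta)k/q$, and the Chernoff bound gives
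\[
\PP[\Bin(k,1/q)<k-r]\le\exp(-\eta^2(k-r)/2)=o(k^{-2})=o(p^2).
\]
Hence \cref{construction} yields $1-\ind_{\le r}(k,1)\le\frac1{q(q-1)}+o(p^2)\le(1+O(\eta)+o(1))p^2$. As $\eta$ was arbitrary, the result follows.
\end{proof}

\begin{proof}[\textbf{Proof of \cref{hypergraphs}}]
Let $\cA$ consist of all sets of size at most $r$ that are unions of $\ell$ distinct edges. A $k$-set that spans exactly $\ell$ edges and at most $r$ non-isolated vertices contains exactly one member of $\cA$. Now apply \cref{finite}.
\end{proof}

\begin{proof}[\textbf{Proof of \cref{hypercube}}]
Identify $\{0,1\}^n$ with the family of subsets of $[n]$, and put $r=\lfloor d/2+d^{2/3}\rfloor$. Choose $w\subseteq[n]$ and a $d$-set $X\subseteq[n]$ independently and uniformly at random. Then $C=\{w\triangle S:S\subseteq X\}$ is a uniformly random $d$-dimensional subcube. Given $C$, the point $w$ is uniform in $C$. Define
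\[
\cA_w=\{x\triangle w:x\in A,\ 1\le|x\triangle w|\le r\}.
\]
Condition on a subcube $C$ that contains exactly one point $x$ of $A$. Then $|x\triangle w|\sim\Bin(d,1/2)$. So with probability $1-o_{d\to\infty}(1)$, the set $X$ contains exactly one member of $\cA_w$. Since $X$ is independent of $w$, letting $n\to\infty$ gives
\[
(1-o(1))\lambda(d,1)\le\ind_{\le r}(d,1)\le\Phi(d,r).
\]
By \cref{limit}(1), the right-hand side tends to $\Phi(1/2)$. The function defining $\Phi(1/2)$ is log-concave in $m$, and a direct calculation gives the maximum value $0.627\ldots$, attained near $m=0.734$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Where does the Poisson regime end?}

We know that $1/e\le\iota(p)\le1/(pe)$ for all $p$, and that $0.577<\iota(1/2)<0.628$. The field with two elements appears to be the first obstruction to Poisson behaviour.

\begin{conjecture}\label{threshold}
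We have $\iota(p)=1/e$ for every $p>1/2$, and $\iota(1/2)=\prod_{j\ge2}(1-2^{-j})$.
\end{conjecture}

Here is a heuristic reason. In our construction, two edges sharing a vertex force a third edge, and the third edge contains their symmetric difference. Two typical sets of density $1-p$ have a symmetric difference of density $2p(1-p)$, which is at most $1-p$ only when $p\le1/2$.

More generally, one may ask whether $\iota$ is a step function on $(0,1/2]$, equal to $\prod_{j\ge2}(1-q^{-j})$ where $q$ is the largest prime power not exceeding $1/p$. \cref{main} confirms this at every proposed step except $p=1/2$. Between the steps it gives only a strict inequality.

\subsection{Uniform hypergraphs and hypercubes}

Almost all of the circuits that matter in \cref{construction} have size $(1-1/q)k+O(\sqrt{k\log k})$. The extremal systems are therefore nearly uniform, but they are not uniform. We suspect that exact uniformity restores Poisson behaviour, in the sense that $\ind_r(k,1)\to1/e$ whenever $r\ge1$ and $k-r\to\infty$.

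The problem of Alon, Axenovich, and Goldwasser sits exactly at the threshold in \cref{threshold}. The proof of \cref{hypercube} views a subcube from a single corner, and so it cannot give a bound below $\iota(1/2)$. Reaching $1/e$ would require an argument that also uses the symmetry between the corners.

\end{document}
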